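\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Products of gradients of harmonic functions]{An elementary proof of the density of products of gradients of harmonic functions with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk and Uhlmann proved that scalar products of gradients of harmonic functions, with boundary values supported in any given open part of the boundary, span a dense subspace of $L^1$. We give a short proof, based on differentiating Green's function with respect to its pole. It uses no Runge approximation, complex exponentials or microlocal analysis. The same argument gives the theorem of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann on products of harmonic functions. We also deduce the known partial data uniqueness theorems for semilinear equations with a quadratic gradient term.
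\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge 2$, whose boundary is of class $C^\infty$. For a non-empty open set $\Gamma\subset\p\Omega$, put
\[
\cH_\Gamma=\{u\in C^\infty(\overline\Omega):\ \Delta u=0 \text{ in }\Omega,\ \supp(u|_{\p\Omega})\subset\Gamma\}.
\]
Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} solved the linearized local Calder\'on problem by showing that the products $uv$, with $u,v\in\cH_\Gamma$, span a dense subspace of $L^1(\Omega)$. Krupchyk and Uhlmann \cite{KU} obtained the same conclusion for the products $\nabla u\cdot\nabla v$, and applied it to inverse problems for semilinear equations.

The aim of this note is to prove both density theorems by one elementary argument. To state them together, we write $\nabla^0u=u$ and $\nabla^1u=\nabla u$.

\begin{thm}
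\label{thm_density}
Let $\Gamma\subset\p\Omega$ be open and non-empty, and let $m\in\{0,1\}$. If $f\in L^1(\Omega)$ satisfies
\begin{equation}
\label{eq_orth}
\int_\Omega f\,\nabla^m u\cdot\nabla^m v\,dy=0\quad\text{for all } u,v\in\cH_\Gamma,
\end{equation}
then $f=0$ almost everywhere. Consequently, the products $\nabla^m u\cdot\nabla^m v$, $u,v\in\cH_\Gamma$, span a dense subspace of $L^p(\Omega)$ for every $1\le p<\infty$.
\end{thm}

\begin{rem}
Every element of $\cH_\Gamma$ vanishes on $\p\Omega\setminus\Gamma$. Thus the case $m=1$, $p=1$ gives \cite[Theorem 1.1]{KU}, and the case $m=0$, $p=1$ gives \cite[Theorem 1.1]{DKSU}. Those statements correspond to bounded $f$ in \eqref{eq_orth}.
\end{rem}

We turn to the inverse problems treated in \cite{KU}. Fix $0<\alpha<1$. We call a pair $(q,V)$ \emph{admissible} on $\Omega$ if $q\in C^\alpha(\overline\Omega)$ and $z\mapsto V(\cdot,z)$ is an entire function with values in $C^\alpha(\overline\Omega)$ whose Taylor series has the form
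\[
V(x,z)=\sum_{k=3}^\infty V_k(x)\frac{z^k}{k!}.
\]
For such a pair and for small $\varphi\in C^{2,\alpha}(\p\Omega)$, the problem
\begin{equation}
\label{eq_semilinear}
\begin{cases}
-\Delta u+q(x)\nabla u\cdot\nabla u+V(x,u)=0&\text{in }\Omega,\\
u=\varphi&\text{on }\p\Omega,
\end{cases}
\end{equation}
has exactly one small solution $u_\varphi\in C^{2,\alpha}(\overline\Omega)$, see Appendix \ref{app}. Given non-empty open sets $\Gamma_1,\Gamma_2\subset\p\Omega$ and the outer unit normal $\nu$, set
\[
\Lambda^{\Omega}_{q,V}\varphi=\p_\nu u_\varphi|_{\Gamma_2},\qquad \varphi\text{ small},\quad \supp\varphi\subset\Gamma_1 .
\]
The next two results are Theorems 1.2 and 1.6 of \cite{KU}.

\begin{thm}
\label{thm_inverse}
Let $\Gamma_1,\Gamma_2\subset\p\Omega$ be open and non-empty, and let $(q_j,V^{(j)})$, $j=1,2$, be admissible on $\Omega$. If $\Lambda^\Omega_{q_1,V^{(1)}}=\Lambda^\Omega_{q_2,V^{(2)}}$, then $q_1=q_2$ and $V^{(1)}=V^{(2)}$.
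\end{thm}

An obstacle with zero Dirichlet condition can be recovered together with the coefficients.

\begin{thm}
\label{thm_obstacle}
Suppose that $\p\Omega$ is connected, and let $\Gamma_1,\Gamma_2\subset\p\Omega$ be open and non-empty. For $j=1,2$, let $D_j\subset\subset\Omega$ be an open set with $C^\infty$ boundary such that $\Omega_j=\Omega\setminus\overline{D_j}$ is connected, and let $(q_j,V^{(j)})$ be admissible on $\Omega_j$. If $\Lambda^{\Omega_1}_{q_1,V^{(1)}}=\Lambda^{\Omega_2}_{q_2,V^{(2)}}$, then $D_1=D_2$, $q_1=q_2$ and $V^{(1)}=V^{(2)}$.
\end{thm}

Let us recall how results like Theorem \ref{thm_density} have been proved so far. For $\Gamma=\p\Omega$, Calder\'on's harmonic exponentials \cite{Cal} suffice. For general $\Gamma$, the proof in \cite{DKSU} has a local and a global part. In the local part, a Kelvin transform puts the domain on one side of a tangent plane, and corrected harmonic exponentials give a bound for the Fourier--Laplace transform of $f$. This is converted into a bound for the Segal--Bargmann transform, which is propagated as in Kashiwara's watermelon theorem. The global part moves through a family of smooth subdomains by Runge approximation.

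The proof in \cite{KU} follows this scheme, and needs a Runge theorem in $H^1$. The scheme is also used in \cite{KKU}, with a Runge theorem in $W^{1,p}$, and in \cite{LZ}. Recently Busch, Liimatainen and Uhlmann \cite{BLU} proved density of products of solutions for operators with analytic coefficients and an analytic boundary patch. They use Runge approximation, analytic WKB solutions and FBI transforms, building on \cite{SU}.

Our argument runs as follows, say for $m=1$. Let $G$ be Green's function of a slightly larger domain. By unique continuation, \eqref{eq_orth} remains true for $u=G(x,\cdot)$ and $v=G(z,\cdot)$ when the poles $x,z$ are moved up to the support of $f$. We differentiate $k$ times in each pole and put $z=x$. The singular part of $G$ then contributes exactly a constant multiple of $|x-y|^{-2j}$, $j=n+k-1$, and the regular part obeys the standard derivative estimates. If $x$ is at a small distance $r$ from $\supp f$, this gives
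\[
\int f(y)|x-y|^{-2j}\,dy=O\big((rR)^{-j}\big),\qquad j\to\infty,
\]
with a fixed $R>r$, in place of the trivial bound $O(r^{-2j})$. Such bounds, for an open set of points $x$, force $f$ to vanish in a ball around $x$ of radius larger than $r$, which is a contradiction.

Several ingredients are borrowed. The enlargement of the domain and the continuation in the two poles come from \cite[Section 2]{DKSU}. An exterior cap and continuation of Green kernels in two variables also appear in the announced solution \cite{OA} of the nonlinear anisotropic problem. Reading derivatives of a potential as moments of its density is familiar from uniqueness theorems for Riesz potentials, see \cite{Riesz}, \cite{IM}. Lemma \ref{lem_moments} combines Phragm\'en's discontinuous factor \cite{Phr}, as used for Mikusi\'nski's bounded moment theorem \cite{Mik}, with the device of multiplying by coordinates from the proof of Helgason's support theorem \cite[Chapter I]{Hel}. What we have not found in the literature is the moment estimate \eqref{eq_key}, which replaces both the microlocal analysis and the Runge approximation.

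No novelty is claimed for the passage to Theorems \ref{thm_inverse} and \ref{thm_obstacle}. It is the higher order linearization method of \cite{FO}, \cite{LLLS1}, applied to partial data in \cite{KU0}, \cite{LLLS2}, \cite{KU}, and written here with a single parameter.

Section \ref{sec_density} contains the whole proof of Theorem \ref{thm_density}. Sections \ref{sec_inverse} and \ref{sec_obstacle} derive Theorems \ref{thm_inverse} and \ref{thm_obstacle}, and Appendix \ref{app} treats the direct problem.

\section{Proof of Theorem \ref{thm_density}}
\label{sec_density}

The density statement follows from the first statement by the Hahn--Banach theorem, since the dual of $L^p(\Omega)$ is contained in $L^1(\Omega)$. So let $f\in L^1(\Omega)$ satisfy \eqref{eq_orth}. Extend $f$ by zero to $\R^n$, and let $K\subset\overline\Omega$ be its support as a distribution.

Near a point of $\Gamma$, the set $\Omega$ is the region below the graph of a smooth function. Adding a small non-negative bump to this function, we obtain a bounded connected open set $\tO\supset\Omega$ with $C^\infty$ boundary such that $E=\tO\setminus\overline\Omega$ is non-empty and $\p\Omega\setminus\p\tO$ lies in a compact subset of $\Gamma$.

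Let $\Phi(x)=\log|x|$ if $n=2$, and $\Phi(x)=|x|^{2-n}/(2-n)$ if $n\ge3$. Up to a constant factor, Green's function of $\tO$ is
\[
G(x,y)=\Phi(x-y)-H(x,y),
\]
where, for $x\in\tO$, the function $H(x,\cdot)$ is harmonic in $\tO$ and equals $\Phi(x-\cdot)$ on $\p\tO$. These boundary values depend smoothly and harmonically on $x$, and harmonic extension is a continuous linear map from $C^\infty(\p\tO)$ to $C^\infty(\tO\cup\p\tO)$, see \cite[Theorem 8.13]{GT}. Hence $H$ is smooth on $\tO\times(\tO\cup\p\tO)$, and it is harmonic in $x$ as well as in $y$. It follows that
\[
F(x,z)=\int_K f(y)\,\nabla_y^mG(x,y)\cdot\nabla_y^mG(z,y)\,dy,\qquad x,z\in\tO\setminus K,
\]
is smooth, may be differentiated under the integral sign, and is harmonic in each of $x$ and $z$. The theorem reduces to the following local statement.

\begin{prop}
\label{prop_local}
Let $U\subset\tO\setminus K$ be an open set such that $F=0$ on $U\times U$. Then $\overline U$ contains no point of $K\cap\tO$.
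\end{prop}

We first prove a lemma on moments, then deduce the theorem from the proposition, and finally prove the proposition.

\subsection{A lemma on moments}

\begin{lem}
\label{lem_moments}
Let $g\in L^1(\R^n)$ have compact support, and let $W\subset\R^n\setminus\supp g$ be open. Suppose that there are $C,\rho>0$ such that
\[
\bigg|\int g(y)|x-y|^{-2j}\,dy\bigg|\le C\rho^{-2j}
\]
for all $x\in W$ and all integers $j\ge n$. Then $g=0$ almost everywhere in $B(x,\rho)$, for every $x\in W$.
\end{lem}

\begin{proof}
Let $x\in W$, $0<t<\rho$, and let $N\ge n$ be an integer. We expand the exponential below in its power series, which converges uniformly on $\supp g$, and obtain
\[
\bigg|\int g(y)\Big(1-e^{-(t/|x-y|)^{2N}}\Big)dy\bigg|
\le C\sum_{l=1}^\infty\frac{(t/\rho)^{2Nl}}{l!}
=C\Big(e^{(t/\rho)^{2N}}-1\Big).
\]
As $N\to\infty$, the right hand side tends to $0$, while the factor multiplying $g$ tends boundedly and almost everywhere to the indicator function of $B(x,t)$. Therefore
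\begin{equation}
\label{eq_balls}
\int_{B(x,t)}g(y)\,dy=0,\qquad x\in W,\quad 0<t<\rho.
\end{equation}

If a compactly supported integrable function $g$ satisfies \eqref{eq_balls}, then so does $y_ig(y)$, $1\le i\le n$. Indeed, by Fubini's theorem,
\[
\int g(y)\big(t^2-|x-y|^2\big)_+\,dy=\int_0^t2s\int_{B(x,s)}g(y)\,dy\,ds=0 .
\]
The function $(t^2-|x-y|^2)_+$ is Lipschitz in $x$, and is differentiable unless $|x-y|=t$. We may thus differentiate in $x_i$ under the integral sign, which gives $\int_{B(x,t)}(y_i-x_i)g(y)\,dy=0$. Together with \eqref{eq_balls}, this proves the claim.

By iteration, $g$ is orthogonal to all polynomials on each of the balls in \eqref{eq_balls}. By the Weierstrass theorem, it vanishes almost everywhere on them.
\end{proof}

\subsection{From the local statement to Theorem \ref{thm_density}}

For $x\in E$, the restriction of $G(x,\cdot)$ to $\overline\Omega$ belongs to $\cH_\Gamma$. So $F=0$ on $E\times E$ by \eqref{eq_orth}. Let $U$ be a connected component of $\tO\setminus K$ that meets $E$. Since harmonic functions are real analytic, $F$ vanishes on $U\times E$, and then on $U\times U$.

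By Proposition \ref{prop_local}, $\overline U\cap\tO$ is contained in $\tO\setminus K$, and hence equals the component $U$. Thus $U$ is open and closed in the connected set $\tO$, so $U=\tO$. In particular $K\cap\Omega=\emptyset$, that is, $f=0$ almost everywhere. \qed

\subsection{Proof of Proposition \ref{prop_local}}

We write $\nabla^kh$ for the array of all $n^k$ derivatives $\p_{i_1}\cdots\p_{i_k}h$, and use the Euclidean norm and scalar product on such arrays. For $k\ge1$ and $x\ne0$ we have
\begin{equation}
\label{eq_radial}
|\nabla^k\Phi(x)|=c_k|x|^{-(n+k-2)},\qquad c_k\ge(k-1)!.
\end{equation}
For $k=1$ this holds with $c_1=1$. Since the derivatives of $\Phi$ are harmonic, we have $\Delta|\nabla^k\Phi|^2=2|\nabla^{k+1}\Phi|^2$. The formula $\Delta|x|^{-s}=s(s+2-n)|x|^{-s-2}$ then gives the inductive step, with
\[
c_{k+1}^2=(n+k-2)(n+2k-2)\,c_k^2\ge k^2c_k^2.
\]

Suppose, contrary to the proposition, that $x_*\in\overline U\cap K\cap\tO$. For $k\ge1$ put $j=n+k+m-2$, and
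\[
S=\nabla_x^k\nabla_y^m\big(\Phi(x-y)\big),\qquad T=\nabla_x^k\nabla_y^mH(x,y).
\]
Applying $(\nabla_x\cdot\nabla_z)^k$ to $F$ and setting $z=x$, we get
\begin{equation}
\label{eq_diagonal}
\int_Kf(y)\,|S-T|^2\,dy=0,\qquad x\in U.
\end{equation}

We claim that there is $R>0$ such that $B(x_*,R)\subset\tO$ and
\begin{equation}
\label{eq_ST}
|S|=c_{k+m}|x-y|^{-j},\qquad |T|\le c_{k+m}R^{-j},
\end{equation}
for all $k\ge1$, $x\in B(x_*,R)\cap U$ and $y\in K$. The equality is \eqref{eq_radial}. For the inequality, recall that a function $h$ harmonic in $B(x,d)$ satisfies $|\p^\beta h(x)|\le(nk/d)^k\sup|h|$ for $|\beta|=k$, see \cite[Theorem 2.10]{GT}. Choose $d>0$ with $\overline{B(x_*,2d)}\subset\tO$, and let $M$ be the maximum of $|\nabla_y^mH|$ on $\overline{B(x_*,2d)}\times K$. Since $k^k\le(2e)^k(k-1)!$, for $x\in B(x_*,d)$ and $y\in K$ we have
\[
|T|\le Mn^{(k+m)/2}(nk/d)^k\le L^k(k-1)!\le L^kc_{k+m},
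\]
where $L\ge1$ does not depend on $k,x,y$. As $j\ge k$, we may take $R=\min(d,1/L)$.

Now let $x\in B(x_*,R)\cap U$ and $r(x)=\dist(x,K)$. Then $0<r(x)<R$, because $x_*\in K$. By \eqref{eq_diagonal},
\[
\int_Kf\,|S|^2\,dy=\int_Kf\,\big(2S\cdot T-|T|^2\big)\,dy.
\]
We insert \eqref{eq_ST} and divide by $c_{k+m}^2$, to find that for all integers $j\ge n$,
\begin{equation}
\label{eq_key}
\bigg|\int f(y)|x-y|^{-2j}\,dy\bigg|\le 3\|f\|_{L^1}\big(r(x)R\big)^{-j}.
\end{equation}

Since $x_*\in\overline U$, we can pick $\hat x\in B(x_*,R)\cap U$, and then $\rho$ with $r(\hat x)<\rho<\sqrt{r(\hat x)R}$. The set
\[
W=\{x\in B(x_*,R)\cap U:\ r(x)R>\rho^2\}
\]
is open and contains $\hat x$. By \eqref{eq_key}, Lemma \ref{lem_moments} applies to $f$, $W$ and $\rho$. Hence $f=0$ almost everywhere in $B(\hat x,\rho)$. This means that $r(\hat x)\ge\rho$, contrary to the choice of $\rho$. \qed

\section{Proof of Theorem \ref{thm_inverse}}
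\label{sec_inverse}

For $j=1,2$, write the equation in \eqref{eq_semilinear} as $\Delta u=\sum_{l\ge2}N_l^{(j)}(u)$, where
\[
N_2^{(j)}(u)=q_j\nabla u\cdot\nabla u,\qquad N_l^{(j)}(u)=\frac{V_l^{(j)}}{l!}\,u^l,\quad l\ge3.
\]
Suppose that the two pairs are different. Let $k\ge2$ be the least index for which the coefficients of $N_k^{(1)}$ and $N_k^{(2)}$ differ, and let $b\not\equiv0$ be the difference of these coefficients.

Let $v\in\cH_{\Gamma_1}$. By Proposition \ref{prop_direct}, for small $\varepsilon\in\C$ the solution of the $j$th problem with boundary values $\varepsilon v|_{\p\Omega}$ is a power series $\sum_{l\ge1}\varepsilon^lu_{j,l}$, convergent in $C^{2,\alpha}(\overline\Omega)$. Comparing powers of $\varepsilon$, we find that $u_{j,1}=v$, and that for $l\ge2$,
\[
\Delta u_{j,l}=N_l^{(j)}(v)+Q_{j,l},\qquad u_{j,l}|_{\p\Omega}=0.
\]
Here $Q_{j,l}$ is the coefficient of $\varepsilon^l$ in $\sum_{2\le i<l}N_i^{(j)}\big(\sum_{s<l}\varepsilon^su_{j,s}\big)$. By induction and uniqueness for the Dirichlet problem, $u_{1,l}=u_{2,l}$ for $l<k$, and so $Q_{1,k}=Q_{2,k}$. Thus $w=u_{1,k}-u_{2,k}$ satisfies
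\[
\Delta w=N_k^{(1)}(v)-N_k^{(2)}(v),\qquad w|_{\p\Omega}=0,\qquad \p_\nu w|_{\Gamma_2}=0,
\]
the last identity being the hypothesis of the theorem at order $\varepsilon^k$.

For $i=1,2$, fix $h_i\in\cH_{\Gamma_i}$ whose boundary values are non-negative and not identically zero. By the strong maximum principle, $h_i>0$ in $\Omega$. Green's formula gives $\int_\Omega h_2\Delta w\,dx=0$.

If $k=2$, this says that $\int_\Omega bh_2\nabla v\cdot\nabla v\,dx=0$ for all $v\in\cH_{\Gamma_1}$. By polarization and Theorem \ref{thm_density} with $m=1$, we get $bh_2=0$.

If $k\ge3$, it says that $\int_\Omega bh_2v^k\,dx=0$ for all $v\in\cH_{\Gamma_1}$. Replace $v$ by $h_1+su+tv$, with $u,v\in\cH_{\Gamma_1}$, and take the coefficient of $st$. This gives $\int_\Omega bh_2h_1^{k-2}uv\,dx=0$, so $bh_2h_1^{k-2}=0$ by Theorem \ref{thm_density} with $m=0$.

In both cases $b\equiv0$, a contradiction. \qed

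\section{Proof of Theorem \ref{thm_obstacle}}
\label{sec_obstacle}

By Theorem \ref{thm_inverse}, applied in $\Omega_1$, it is enough to show that $D_1=D_2$. We use the standard argument, as in \cite{LLLS2}, \cite{KU}.

Fix $\varphi\in C_0^\infty(\Gamma_1)$ with $\varphi\ge0$, $\varphi\not\equiv0$. Let $v_j$ be harmonic in $\Omega_j$, equal to $\varphi$ on $\p\Omega$ and to $0$ on $\p D_j$. Then $v_j>0$ in $\Omega_j$. The hypothesis for the data $\varepsilon\varphi$, at first order in $\varepsilon$, gives $\p_\nu v_1=\p_\nu v_2$ on $\Gamma_2$.

Since $\p\Omega$ is connected, one component $O$ of $\Omega_1\cap\Omega_2$ contains an inner collar of $\p\Omega$. The function $v_1-v_2$ has zero Cauchy data on $\Gamma_2$, so its extension by zero across $\Gamma_2$ is harmonic. Hence $v_1=v_2$ in $O$, and by continuity in $\overline O$.

If $x\in\overline O\cap\Omega_1$, then $v_2(x)=v_1(x)>0$. So $x\notin\p D_2$, whence $x\in\Omega_2$ and $x\in O$. Thus $O$ is open and closed in $\Omega_1$, and $O=\Omega_1$. By symmetry $O=\Omega_2$. As $D_j=\Omega\setminus\overline{\Omega_j}$, we conclude that $D_1=D_2$. \qed

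\appendix

\section{The Dirichlet problem with small data}
\label{app}

We record the usual well-posedness statement, cf. \cite{LLLS1}, \cite{KU}.

\begin{prop}
\label{prop_direct}
Let $(q,V)$ be admissible on $\Omega$. There are $\delta,\delta'>0$ such that, whenever $\|\varphi\|_{C^{2,\alpha}(\p\Omega)}<\delta$, the problem \eqref{eq_semilinear} has exactly one solution $u_\varphi$ with $\|u_\varphi\|_{C^{2,\alpha}(\overline\Omega)}<\delta'$. The map $\varphi\mapsto u_\varphi$ is holomorphic, and $u_0=0$.
\end{prop}

\begin{proof}
The space $C^\alpha(\overline\Omega)$ is a Banach algebra, and by Cauchy's inequalities $\sum_k\|V_k\|_{C^\alpha}t^k/k!<\infty$ for every $t>0$. Therefore
\[
\mathcal A(u)=\big(-\Delta u+q\nabla u\cdot\nabla u+V(\cdot,u),\ u|_{\p\Omega}\big)
\]
is a holomorphic map from $C^{2,\alpha}(\overline\Omega)$ to $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\p\Omega)$, with $\mathcal A(0)=0$. Its differential at $0$ is $u\mapsto(-\Delta u,u|_{\p\Omega})$, which is an isomorphism by \cite[Theorem 6.14]{GT}. By the inverse function theorem in complex Banach spaces, $\mathcal A$ maps a ball $\{\|u\|_{C^{2,\alpha}}<\delta'\}$ biholomorphically onto a neighborhood of $0$. Take $u_\varphi=\mathcal A^{-1}(0,\varphi)$.
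\end{proof}

\end{document}
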